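\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{On the Running Time of Hypergraph Bootstrap Percolation for All Uniformities and Clique Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $K_k^r$-bootstrap process, an $r$-uniform hypergraph on $n$ vertices grows by acquiring, in each step, all hyperedges which complete a clique on $k$ vertices. For fixed $k>r\geq3$, the maximum running time is $\Theta(n^r)$ by work of Noel and Ranganathan, of Hartarsky and Lichev, and of Espuny D\'iaz, Janzer, Kronenberg and Lada. We allow all three parameters to vary. Our main result is that the maximum running time is $\Theta\bigl(\binom{n-k+r}{r}\bigr)$, with absolute constants, for all $3\leq r<k\leq n$. For $k=r+1$, we prove that it equals $(1-\Theta(1/r))\binom{n-1}{r}$ for every $n\geq r+2$; the earlier lower bounds were smaller by a factor exponential in $r$. We also show that, for $n>k$, the maximum running time is asymptotic to $\binom{n-k+r}{r}$ if and only if both $k$ and $n-k+r$ tend to infinity.
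\end{abstract}

\section{Introduction}

Bootstrap percolation is a family of models in which an infection spreads through a discrete structure according to a local rule. The version studied here goes back to the work of Bollob\'as~\cite{Bollobas68} on weak saturation. Let $H_0$ be an $r$-uniform hypergraph on $[n]=\{1,\dots,n\}$, called the \emph{initial infection}, and let $r<k\leq n$. In the \emph{$K_k^r$-bootstrap process}, $H_t$ is obtained from $H_{t-1}$ by adding every $r$-set which, for some $k$-set $K$, is the only $r$-subset of $K$ missing from $H_{t-1}$. At time $t$, the hyperedges of $H_t$ are \emph{infected} and all other $r$-sets are \emph{healthy}. The \emph{running time} is the least $t$ with $H_t=H_{t+1}$, and $M_k^r(n)$ denotes its maximum over all choices of $H_0$.

The best known extremal result about this process is that at most
\[N(n,k,r):=\binom{n-k+r}{r}\]
healthy hyperedges can ever become infected. This follows from the Skew Two Families Theorem~\cite{Frankl82,Kalai85}, and it implies that $M_k^r(n)\leq N(n,k,r)$. The standard example in which $N(n,k,r)$ hyperedges become infected stabilizes after a single step. Our aim is to show that nearly as many hyperedges can be infected one at a time.

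For graphs, the maximum running time was first investigated by Bollob\'as, Przykucki, Riordan and Sahasrabudhe~\cite{BPRS} and Matzke~\cite{Matzke}. Balogh, Kronenberg, Pokrovskiy and Szab\'o~\cite{BKPS} showed that it is quadratic for $k\geq6$; see~\cite{FMS} for a survey. The problem for hypergraphs was taken up by Noel and Ranganathan.

\begin{theorem}[Noel and Ranganathan~\cite{NR}]
For fixed $k>r\geq3$, we have $M_k^r(n)=\Theta(n^r)$ if $k\geq r+2$, and $M_k^r(n)=\Omega(n^{r-1})$ if $k=r+1$.
\end{theorem}

The gap for $k=r+1$ was closed independently by Espuny D\'iaz, Janzer, Kronenberg and Lada~\cite{EJKL} and by Hartarsky and Lichev~\cite{HL}. The latter authors also tracked the dependence on $r$.

\begin{theorem}[Hartarsky and Lichev~\cite{HL}]\label{th:HL}
If $r\geq3$ and $n\geq2r^2$, then $M_{r+1}^r(n)\geq \dfrac{n^r}{2^{r+3}r^r}$.
\end{theorem}

This is smaller than $N(n,r+1,r)=\binom{n-1}{r}$ by a factor of roughly $(2e)^r$. In the other direction, Liu, Nie, Piga and Sch\"ulke recently proved a general upper bound, which reads as follows for cliques.

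\begin{theorem}[Liu et al.~\cite{LNPS}]\label{th:LNPS}
For fixed $k>r\geq2$, we have $M_k^r(n)\leq(\pi+o(1))\binom nr$, where $\pi<1$ is the Tur\'an density of $K_k^r$ minus a hyperedge.
\end{theorem}

Our first result gives the order of magnitude of $M_k^r(n)$ with no assumption on the relative sizes of $n$, $k$ and $r$. When $r$ is large, it gives the asymptotics as well.

\begin{theorem}\label{th:main}
There are absolute constants $c,C>0$ such that, for all $3\leq r<k\leq n$,
\[\max\left\{c,\,1-\frac Cr\right\}\binom{n-k+r}{r}\leq M_k^r(n)\leq\binom{n-k+r}{r}.\]
\end{theorem}

In the critical case $k=r+1$, the error term has the correct order for every $n>k$.

\begin{theorem}\label{th:sharp}
For all $r\geq3$ and $n\geq r+2$,
\[\left(1-\frac Cr\right)\binom{n-1}{r}\leq M_{r+1}^r(n)\leq\left(1-\frac1{2r+2}\right)\binom{n-1}{r}.\]
\end{theorem}

Passing to complements turns the $K_{r+1}^r$-bootstrap process into the process which repeatedly deletes, from a pure simplicial complex of dimension $d=n-r-1$, all facets having a free ridge. So Theorem~\ref{th:sharp} also says that the maximum number of rounds of this collapsing process on $n$ vertices is $(1-\Theta(\frac1{n-d}))\binom{n-1}{d}$ for $1\leq d\leq n-4$.

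Finally, we determine exactly when the upper bound of Theorem~\ref{th:main} is asymptotically attained.

\begin{theorem}\label{th:iff}
Along any sequence of triples with $3\leq r<k<n$, we have $M_k^r(n)=(1-o(1))\binom{n-k+r}{r}$ if and only if $k\to\infty$ and $n-k+r\to\infty$.
\end{theorem}

In Section~\ref{sec:prelim}, we reduce Theorem~\ref{th:main} to the construction of a long ``sealed chain.'' Section~\ref{sec:chains} provides the pieces of this chain and Section~\ref{sec:seal} assembles them. Theorems~\ref{th:sharp} and~\ref{th:iff} are proved in Sections~\ref{sec:upper} and~\ref{sec:large}, respectively, and Section~\ref{sec:open} contains two questions.

\section{Preliminaries}\label{sec:prelim}

We write $X+x$ for $X\cup\{x\}$ and $X-x$ for $X\setminus\{x\}$. Except in Section~\ref{sec:large}, all implicit constants are absolute. We use the following known results.

\begin{lemma}[Noel and Ranganathan~\cite{NR}]\label{lem:step}
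$M_{k+1}^r(n+1)\geq M_k^r(n)$.
\end{lemma}

To see this, add a new vertex and infect every hyperedge containing it.

\begin{theorem}[Skew Two Families Theorem~\cite{Frankl82,Kalai85}]\label{th:skew}
Let $A_1,\dots,A_T$ be $a$-sets and $B_1,\dots,B_T$ be $b$-sets such that $A_t\cap B_t=\emptyset$ for all $t$ and $A_t\cap B_u\neq\emptyset$ for all $t<u$. Then $T\leq\binom{a+b}{b}$.
\end{theorem}

\begin{theorem}[Pikhurko~\cite{Pikhurko}]\label{th:turan}
There is a constant $\mu$ such that, for every $b$-set $B$ and $0\leq q\leq b-2$, there is a family of at most $\mu(q+1)^{-2}\binom bq$ subsets of $B$ of size $q$ such that every $(q+2)$-subset of $B$ contains one of them.
\end{theorem}

This is the case $R=2$ of~\cite[Theorem~1.2]{Pikhurko}, combined with the fact that the minimum density of such a family is non-decreasing in $b$. We also use Hoeffding's inequality~\cite{Hoeffding}: if a proportion $p$ of a finite set is marked, then the number of marked elements in a uniformly random $a$-subset differs from $pa$ by at least $\varepsilon a$ with probability at most $2e^{-2\varepsilon^2a}$.

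We begin with the classical upper bound and a slight strengthening of it.

\begin{proposition}\label{prop:upper}
$M_k^r(n)\leq N(n,k,r)$, and the inequality is strict if $n>k$.
\end{proposition}

\begin{proof}
Consider a process with running time $T$. For $1\leq t\leq T$, choose a hyperedge $e_t$ which becomes infected at time $t$, and a $k$-set $K_t$ whose only healthy $r$-subset at time $t-1$ is $e_t$. The pairs $([n]\setminus K_t,e_t)$ satisfy the hypothesis of Theorem~\ref{th:skew}, so $T\leq N(n,k,r)$.

Suppose that equality holds and $n>k$, so that $T\geq2$. Any further initially healthy hyperedge would extend the sequence of pairs. Indeed, if it becomes infected at time $t$, then we insert it after $e_t$ with a $k$-set which infects it; if it stays healthy, then we put it last with any $k$-set containing it. Hence only $e_{T-1}$ and $e_T$ are healthy at time $T-2$. Some $k$-set contains $e_T$ but not $e_{T-1}$, and so $e_T$ is infected at time $T-1$, a contradiction.
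\end{proof}

Like the constructions in~\cite{BKPS,BPRS,EJKL,HL,NR}, ours are sequences of cliques, each of which triggers the next. The following notion is modelled on the civilized hypergraphs of~\cite{NR}. It is less restrictive, in that a clique may contain many previously infected hyperedges.

\begin{definition}\label{def:chain}
For $j\geq0$, a \emph{$j$-chain} of \emph{length} $T\geq1$ is a sequence $(K_1,e_1,\dots,K_T,e_T)$ of $(j+1)$-sets $K_t$, its \emph{cliques}, and $j$-sets $e_t$, its \emph{edges}, such that
\begin{enumerate}
\item[(a)] $e_t\subseteq K_t$ for all $t$, and $e_t\subseteq K_{t+1}$ for $t<T$, and
\item[(b)] $e_t\not\subseteq K_i$ whenever $i<t$.
\end{enumerate}
The cliques and edges are the \emph{terms} of the chain.
\end{definition}

The terms of a chain are distinct. If a set disjoint from all terms is added to every term, then the result is again a chain. Note also that (b) holds for $e_t$ whenever $e_t$ contains a vertex lying in none of $K_1,\dots,K_{t-1}$.

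\begin{observation}\label{obs:acyclic}
Given a $j$-chain, every $(j+2)$-set has a $(j+1)$-subset which is not a clique of the chain.
\end{observation}

\begin{proof}
Otherwise, let $K_t$ be the last of these subsets in the chain. Then $e_t$ lies in a second such subset, contrary to (b).
\end{proof}

\begin{definition}
A \emph{plug} for an $r$-chain in $[n]$ is an $(r-1)$-subset of $[n]$ which lies in none of its cliques. The chain is \emph{sealed} if every $(r+1)$-subset of $[n]$ containing one of its edges either is one of its cliques or contains a plug.
\end{definition}

\begin{lemma}\label{lem:sealed}
If there is a sealed $r$-chain of length $T$ in $[n]$, then $M_{r+1}^r(n)\geq T$.
\end{lemma}

\begin{proof}
Let $H_0$ consist of all $r$-sets which contain no plug and are not edges of the chain. Suppose that $1\leq t\leq T$ and $H_{t-1}=H_0\cup\{e_1,\dots,e_{t-1}\}$. An $(r+1)$-set containing a plug has two $r$-subsets containing that plug, and both are healthy. An $(r+1)$-set which contains no plug and is not a clique has no healthy $r$-subset. Finally, $K_i$ has no healthy $r$-subset if $i<t$, has only $e_t$ if $i=t$, and has at least two, namely $e_{i-1}$ and $e_i$, if $i>t$. Thus $H_t=H_{t-1}\cup\{e_t\}$, and the lemma follows by induction.
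\end{proof}

The bulk of the paper is devoted to the next statement.

\begin{proposition}\label{prop:main}
There is a constant $C$ such that, for all $n>r\geq3$, there is a sealed $r$-chain in $[n]$ of length at least $(1-C/r)\binom{n-1}{r}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}, assuming Proposition~\ref{prop:main}]
The upper bound is Proposition~\ref{prop:upper}. By Lemma~\ref{lem:step}, $M_k^r(n)\geq M_{r+1}^r(n-k+r+1)$, so it suffices to prove the lower bound for $k=r+1$. The factor $1-C/r$ comes from Lemma~\ref{lem:sealed} and Proposition~\ref{prop:main}, and it is at least $1/2$ if $r\geq2C$. For each of the finitely many remaining values of $r$, use Theorem~\ref{th:HL} if $n\geq2r^2$, and the bound $M_{r+1}^r(n)\geq1$ otherwise.
\end{proof}

\section{Building the Chains}\label{sec:chains}

In this section we construct three kinds of long chains, which need not be sealed. All three are based on Pascal's identity, as is the revolving door Gray code~\cite{Mutze}: we first deal with the sets avoiding a vertex $x$, and then with those containing it.

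\begin{lemma}\label{lem:heavy}
Let $V$ and $Q$ be finite sets and let $j\geq0$ and $\rho\leq j$ be integers. Call a set \emph{heavy} if it has at least $\rho$ vertices in $Q$, and let $\ell$ be the number of $j$-subsets of $V$ which are not heavy. Then every heavy $(j+1)$-set $K\subseteq V$ is the first clique of a $j$-chain in $V$ of length at least $\binom{|V|-1}{j}-\ell$, all of whose terms are heavy.
\end{lemma}

\begin{proof}
We use induction on $|V|$. If $V=K$, then a chain of length one suffices, and $K$ has a heavy $j$-subset because $\rho\leq j$.

Otherwise, choose $x\in V\setminus K$, apply induction to $V-x$, and let $e$ be the last edge of the resulting chain. If no heavy $j$-subset of $V$ contains $x$, then this chain is long enough, since $\binom{|V|-2}{j-1}\leq\binom{|V|-1}{j-1}$. If there is such a subset, then $j\geq1$ and $\rho':=\rho-|Q\cap\{x\}|\leq j-1$. Apply induction to $V-x$, $j-1$ and $\rho'$, with first clique $e$. Add $x$ to every term of this second chain and append it to the first. The new edges contain $x$, so they lie in no clique of the first chain. The bound on the length follows from Pascal's identity.
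\end{proof}

In particular, taking $\rho=0$, every $(j+1)$-subset of $V$ starts a $j$-chain of length at least $\binom{|V|-1}{j}$. This already proves Proposition~\ref{prop:main} when $n-r$ is bounded.

\begin{corollary}\label{cor:small}
Let $r\geq3$ and $s=n-r-1\geq0$. There is a sealed $r$-chain in $[n]$ of length at least $\binom{n-3}{r-2}\geq(1-2s/r)\binom{n-1}{r}$.
\end{corollary}

\begin{proof}
Take an $(r-2)$-chain of length at least $\binom{n-3}{r-2}$ in $\{3,\dots,n\}$ and add $\{1,2\}$ to every term. If an $(r+1)$-set $K$ contains an edge and is not a clique, then $K\setminus\{1,2\}$ is a plug. The ratio of the two binomial coefficients is $\frac{r}{r+s}\cdot\frac{r-1}{r+s-1}\geq1-2s/r$.
\end{proof}

Next, we need a chain which starts and ends next to a given set $S$ and has very few terms close to $S$. The numerical constants here and below are not optimized.

\begin{lemma}\label{lem:loop}
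Let $D\subseteq S\subseteq A$ with $|A|=m$, $|S|=j\leq m-14$ and $|S\setminus D|\geq25$. Let $v,w\in A\setminus S$ be distinct. There is a $j$-chain in $A$ of length at least $\binom{m-1}{j}-m^{25}$, with first clique $S+w$ and last clique $S+v$, in which every term with at most $12$ vertices outside $S$ contains $D$.
\end{lemma}

\begin{proof}
Let $Q=A\setminus(S+v)$, and call a set heavy if it has at least $13$ vertices in $Q$. The chain has three parts.

\emph{Opening.} Starting from $S+w$, alternately delete a vertex of $S$ and add a new vertex of $Q$, twelve times each. This leads to a heavy $(j+1)$-set $L_1$, and no clique before $L_1$ is heavy.

\emph{Middle.} Let $h=j-12$ and $P_0=\emptyset$. For $i=1,\dots,h$, suppose that we have reached a heavy $(j+1)$-set $L_i$ containing a set $P_{i-1}\subseteq S+v$ of size $i-1$. Choose $v_i\in(S+v)\setminus L_i$, taking $v_1=v$, and put $P_i=P_{i-1}+v_i$. As $j-i+1\geq13$, Lemma~\ref{lem:heavy} gives a $(j-i+1)$-chain in $A\setminus P_i$ with heavy terms and first clique $L_i\setminus P_{i-1}$. Add $P_{i-1}$ to its terms and call the result \emph{stage $i$}. Let $L_{i+1}$ be the last edge of stage $i$ together with $v_i$.

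\emph{Closing.} The set $L_{h+1}$ consists of $P_h$ and $13$ vertices of $Q$. Alternately delete a vertex of $Q$ and add a new vertex of $S+v$ until $S+v$ is reached. For the last edge, delete the first of the added vertices.

Condition (b) holds within each stage, within the opening and within the closing. An edge of stage $i$ is heavy and contains $P_{i-1}$, so it lies in no clique of the opening or of an earlier stage. An edge of the closing contains $P_h$, whereas the cliques of the opening omit $v_1$ and those of stage $i$ omit $v_i$. So we have a chain.

Stage $i$ has length at least $\binom{m-i-1}{j-i+1}$ minus the number of non-heavy $j$-sets which contain $P_{i-1}$ but not $v_i$. Moreover,
\[\binom{m-1}{j}=\sum_{i=1}^h\binom{m-i-1}{j-i+1}+\binom{m-h-1}{j-h},\]
and the last summand is at most the number of $j$-sets containing $P_h$, none of which is heavy. So the length is at least $\binom{m-1}{j}$ minus the number of non-heavy $j$-sets. Each of these differs from $S+v$ in between $1$ and $25$ vertices, so there are at most $m^{25}$ of them.

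A term with at most $12$ vertices outside $S$ belongs to the opening or the closing. It therefore contains $L_1\cap P_h$, which is a subset of $S$ of size at least $j-25$. After permuting $S$, we may assume that this subset contains $D$.
\end{proof}

The last lemma of this section handles sets which omit only a few vertices of $A$.

\begin{lemma}\label{lem:prefix}
Let $z\geq0$ and $h\geq1$, and let $A$ and $B$ be disjoint sets with $|A|\geq z+1$ and $|B|\geq h+z+1$. Suppose that $K\subseteq A\cup B$ omits exactly $z$ vertices of $A$ and $h$ vertices of $B$. Then $K$ is the first clique of a chain in $A\cup B$ of length at least
\[\sum_{i=0}^z\binom{|A|-z-1}{i}\binom{|B|-1}{h+z-i}\]
in which every clique omits at most $z$ vertices of $A$ and the last edge omits exactly $z+1$ vertices of $A$.
\end{lemma}

\begin{proof}
We use induction on $|A|$. Suppose first that $z=0$ or $|A|=z+1$, so that the sum equals $\binom{|B|-1}{h+z}$. Fix $x\in K\cap A$. Starting from $K$, alternately delete a vertex of $B$ and add a new vertex of $A$ until a clique $A\cup Y$ is reached, where $Y\subseteq B$ and $|Y|=|B|-h-z\geq1$. Continue with a chain in $B$ which starts at $Y$ and has length at least $\binom{|B|-1}{|Y|-1}=\binom{|B|-1}{h+z}$, with $A$ added to every term. So far we have a chain, all of whose cliques contain $x$. Let $L$ be its last clique, and replace its last edge by $L-x$.

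Now alternately add a vertex of $B$ and delete a vertex of $A$, $z$ times each, with the order of the deletions fixed in advance. Let $f$ be the edge obtained after the $i$th addition and deletion. It contains the vertex just added, so it lies in no earlier clique after $L$. It lies in a clique up to $L$ only if that clique is $f+x$, and only one clique up to $L$ omits exactly $i$ vertices of $A$. There are at least $h+1\geq2$ choices for the $i$th added vertex, so this can be avoided.

Now suppose that $z\geq1$ and $d:=|A|-z-1\geq1$. Choose $x\in A\setminus K$. Apply induction to $A-x$ and $z-1$ with first clique $K$. The last edge $e$ of the resulting chain omits $z$ vertices of $A-x$ and $h$ vertices of $B$. Apply induction to $A-x$ and $z$ with first clique $e$, add $x$ to all terms, and append this chain to the first. The total length is at least
\[\sum_{i=0}^z\left(\binom{d}{i-1}+\binom{d-1}{i}\right)\binom{|B|-1}{h+z-i},\]
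and $\binom d{i-1}+\binom{d-1}{i}\geq\binom di$.
\end{proof}

\section{Sealing the Leaks}\label{sec:seal}

We now prove Proposition~\ref{prop:main}. Informally, we split $[n]$ into two parts $A$ and $B$, and run a chain from Lemma~\ref{lem:loop} inside $A$ once for each subset $Y$ of $B$, with $Y$ added to its terms. Most plugs come from the families of Theorem~\ref{th:turan} inside $B$. They force us to skip a proportion $O(1/r)$ of the sets $Y$. Consecutive runs are joined by short bridges, and near the bridges we use the plugs from the proof of Corollary~\ref{cor:small} instead.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $s=n-r-1$. By Corollary~\ref{cor:small} and by increasing $C$, we may assume that $s\geq60$ and that $r$ is larger than a suitable absolute constant. Put
\[m=\lfloor0.9n\rfloor,\quad A=[m],\quad B=[n]\setminus A,\quad b=|B|,\quad D=[\lceil r/2\rceil],\quad v=m-1,\quad w=m.\]
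Let $I$ be the set of integers $j$ with
\[\max\{0.8r,\,r-b\}\leq j\leq\min\{0.95r,\,m-32\}.\]
This interval is non-empty, because $r-b=m-s-1$, $b\geq0.1r$ and $m\geq0.9r$.

For $j\in I$, let $\mathcal L_j$ be the chain given by Lemma~\ref{lem:loop} with $S=[j]$. If $j\geq m-39$, then we instead apply the lemma with $1$ and $2$ removed from $D$, $S$ and $A$, and add them to every term afterwards. In both cases, $\mathcal L_j$ runs from $[j]+w$ to $[j]+v$, and its terms with at most $12$ vertices outside $[j]$ contain $D$. Since $\binom{m-1}{j}\geq\binom{m-1}{31}$, and $\binom{m-3}{j-2}=(1-O(1/r))\binom{m-1}{j}$ for $j\geq m-39$, the length of $\mathcal L_j$ is at least
\begin{equation}\label{eq:loop}
(1-O(1/r))\binom{m-1}{j}.
\end{equation}

Let $\mathcal T$ be the union, over $0\leq q\leq b-2$, of the families of subsets of $B$ from Theorem~\ref{th:turan}. Call $Y\subseteq B$ \emph{inactive} if it contains some $Z\in\mathcal T$ with $|Y\setminus Z|\leq1$, and \emph{active} otherwise. For $1\leq q\leq b$, the number of inactive $q$-sets is at most
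\begin{equation}\label{eq:inactive}
\frac{\mu}{(q+1)^2}\binom bq+(b-q+1)\frac{\mu}{q^2}\binom b{q-1}\leq\frac{2\mu}{q}\binom bq.
\end{equation}

The $q$-subsets of $B$ can be listed so that consecutive sets differ by the exchange of one vertex~\cite{Mutze}, and by symmetry the list can start anywhere. So we can list the sets $Y\subseteq B$ with $r-|Y|\in I$ as $Y_1,\dots,Y_p$, in non-decreasing order of size, so that each arises from the previous one by exchanging or adding one vertex. The $r$-sets
\[R_t:=[r-|Y_t|]\cup Y_t\]
are distinct, contain $D$, avoid $v$ and $w$, and satisfy $|R_t\cup R_{t+1}|=r+1$.

We choose \emph{colours} $d_p,d_{p-1},\dots,d_1\in D\setminus\{1,2\}$, in this order, so that
\begin{equation}\label{eq:colour}
d_t\neq d_u\quad\text{whenever $t<u$ and $R_u$ or $R_{u+1}$ is a subset of $R_t\cup R_{t+1}$},
\end{equation}
where $R_{p+1}$ is ignored. Every $R_u$ contains $[\lceil0.8r\rceil]$, so at most $0.2r+1$ of these sets lie in $R_t\cup R_{t+1}$. Hence at most $0.4r+2<|D|-2$ colours are forbidden at each step, and the choice is possible.

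Our chain is made of three kinds of pieces.

\medskip\noindent\emph{Segments.} If $Y_t$ is active, then segment $t$ is obtained from $\mathcal L_{r-|Y_t|}$ by removing the last edge and adding $Y_t$ to every term. If $Y_t$ is inactive, then segment $t$ is $(R_t+w,\,R_t,\,R_t+v)$. We call the segment active or inactive accordingly. Either way, it starts with $R_t+w$ and ends with $R_t+v$.

\medskip\noindent\emph{Bridges.} For $t<p$, bridge $t$ consists of the following three edges and two cliques:
\[R_t+v-d_t,\quad (R_t\cup R_{t+1})+v-d_t,\quad R_{t+1}+v-d_t,\quad R_{t+1}+v+w-d_t,\quad R_{t+1}+w-d_t.\]
Bridge $p$ is the single edge $R_p+v-d_p$.

\medskip\noindent\emph{The prefix.} This piece is present only if $m-32\leq0.95r$. In that case $\max I=m-32$ and $m\leq r$, so $b\geq s+1$. Apply Lemma~\ref{lem:prefix} to $A\setminus\{1,2\}$ and $B$ with $z=30$ and $h=s-30$, and add $\{1,2\}$ to every term. This gives an $r$-chain whose last edge omits $31$ vertices of $A$. The set $R_1+w$ also omits $31$ vertices of $A$. So, after permuting $A\setminus\{1,2\}$ and $B$ in this chain, we may assume that its last edge lies in $R_1+w$.

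\medskip
Let $\mathcal C$ consist of the prefix, if present, followed by segment $1$, bridge $1$, segment $2$, and so on up to bridge $p$. Define the \emph{offset} of $X\subseteq[n]$ to be the minimum of $|(X\cap A)\triangle[i]|$ over $0\leq i\leq m$. Adding or deleting a vertex changes the offset by at most one. The terms of bridges and of inactive segments have offset at most $3$.

\begin{claim}\label{cl:offset}
Every term $X$ of a segment with offset at most $11$ contains $D$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:offset}]
We may assume that the segment is active, so that $X\cap A$ is a term of some $\mathcal L_j$. Let $i$ attain the offset. If $i\leq j$, then $X\cap A$ has at most $11$ vertices outside $[j]$. If $i>j$, then it omits at most $11$ vertices of $[j]$, and so it has at most $12$ vertices outside $[j]$. In both cases it contains $D$.
\end{proof}

\begin{claim}\label{cl:chain}
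$\mathcal C$ is an $r$-chain.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:chain}]
Condition (a) is immediate, and (b) holds within each piece. An $r$-subset of a clique of the prefix has at least $m-31$ vertices in $A$, while an edge of a segment or bridge has at most $m-32$. So the prefix causes no violation of (b).

Let $e$ be an edge of segment $u$. It lies in no clique of a segment $t<u$, because $Y_u\not\subseteq Y_t$. If it were in a clique of a bridge, then it would have offset at most $4$ and would contain $D$ by Claim~\ref{cl:offset}. This is impossible, as such a clique omits its colour.

Now let $e$ be an edge of bridge $u$. A clique of a segment which contains $e$ has offset at most $4$. It therefore contains $D$ and equals $e+d_u$. For the first edge of the bridge, $e+d_u$ is the clique immediately before $e$. For the other two edges, it belongs to segment $u+1$, and so comes after $e$. Finally, suppose that $e$ lies in a clique of bridge $t<u$. Then $d_t\notin e$, so $d_t=d_u$. Also, $(e+d_u)\setminus\{v,w\}$, which is $R_u$ or $R_{u+1}$, lies in $R_t\cup R_{t+1}$. This contradicts~\eqref{eq:colour}.
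\end{proof}

Call a clique of $\mathcal C$ \emph{regular} if it belongs to an active segment, and \emph{exceptional} otherwise.

\begin{claim}\label{cl:near}
If $X$ is a term of $\mathcal C$ and $|X\triangle K'|\leq8$ for some exceptional clique $K'$, then $\{1,2\}\subseteq X$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:near}]
All terms outside the active segments contain $1$ and $2$, so assume that $X\cap A$ is a term of $\mathcal L_j$ and $X$ belongs to an active segment. If $K'$ belongs to a bridge or an inactive segment, then $X$ has offset at most $11$ and Claim~\ref{cl:offset} applies. If $K'$ belongs to the prefix, then $j+1\geq|X\cap A|\geq m-38$. In this case every term of $\mathcal L_j$ contains $1$ and $2$ by construction.
\end{proof}

\begin{claim}\label{cl:sealed}
$\mathcal C$ is sealed.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:sealed}]
Let $K$ be an $(r+1)$-set which contains an edge $e$ of $\mathcal C$ and is not a clique. Put $X=K\cap A$ and $Y=K\cap B$. Every edge has between $0.8r$ and $0.95r+32$ vertices in $A$, so $|X|\geq3$ and $|Y|\geq2$. Call a subset of $A$ \emph{used} if it is a clique of some $\mathcal L_j$ with $j\in I$. By Observation~\ref{obs:acyclic}, every subset of $A$ with at least two vertices has an unused subset with one vertex fewer.

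We first find an unused set $X_0\subseteq X$ and a set $Z\in\mathcal T$ with $Z\subseteq Y$ and $|X_0|+|Z|=r-1$. If $Y$ is active, then $X$ is unused, since otherwise $K$ would be a regular clique. We then take $X_0=X$ and any $Z\in\mathcal T$ inside $Y$ of size $|Y|-2$. If $Y$ is inactive, then we take $Z\in\mathcal T$ inside $Y$ with $|Y\setminus Z|\leq1$. In this case we must delete one or two vertices from $X$, and we can do this so as to obtain an unused set $X_0$.

No regular clique $K'$ contains $X_0\cup Z$. Indeed, $K'\cap A$ is used, so it would contain $X_0$ properly. Then $K'\cap B$ would consist of $Z$ and at most one further vertex, and would be inactive.

So either $X_0\cup Z$ is a plug, and we are done, or it lies in an exceptional clique $K'$. In the latter case, $|K\triangle K'|\leq4$ and $|e\triangle K'|\leq5$, so $\{1,2\}\subseteq e\subseteq K$ by Claim~\ref{cl:near}. Any clique $K''$ containing $K\setminus\{1,2\}$ satisfies $|K''\triangle K'|\leq8$. By Claim~\ref{cl:near} again, it contains $1$ and $2$, and so it equals $K$. As $K$ is not a clique, $K\setminus\{1,2\}$ is a plug.
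\end{proof}

It remains to estimate the length of $\mathcal C$. Write
\[N=\binom{n-1}{r}=\sum_jN_j,\qquad\text{where}\quad N_j=\binom{m-1}{j}\binom{b}{r-j}.\]
For $j\in I$ we have $r-j\geq0.05r$. So, by~\eqref{eq:loop} and~\eqref{eq:inactive}, the active segments with $|Y_t|=r-j$ contain at least $(1-O(1/r))N_j$ cliques. We have $0.89\leq\frac{m-1}{n-1}\leq0.9$, so Hoeffding's inequality shows that the indices $j\notin[0.8r,0.95r]$ contribute at most $e^{-\Omega(r)}N$ to the sum. Also, $N_j=0$ for $j<r-b$. If the prefix is absent, then this accounts for all $j$ and we are done.

If the prefix is present, then the only indices left are those with $j\geq m-31$. Putting $i=m-1-j$, their total contribution is
\[\Sigma:=\sum_{i=0}^{30}\binom{m-1}{i}\binom{b}{s-i}.\]
By Lemma~\ref{lem:prefix} and the bound $b\geq0.1r$, the prefix has length at least
\[\sum_{i=0}^{30}\binom{m-33}{i}\binom{b-1}{s-i}\geq(1-O(s/r))\,\Sigma.\]
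Now $\Sigma/N$ is the probability that a random $s$-subset of an $(n-1)$-set contains at most $30\leq s/2$ out of $m-1$ marked elements. By Hoeffding's inequality, this is at most $2e^{-0.3s}$. So the length of the prefix is at least $\Sigma-O(se^{-0.3s}/r)N=\Sigma-O(N/r)$. Altogether, $\mathcal C$ has length at least $(1-O(1/r))N$.
\end{proof}

\section{A Matching Upper Bound for $K_{r+1}^r$}\label{sec:upper}

We combine a rank argument, of a kind which is standard in weak saturation~\cite{Kalai85}, with a count of $(r+1)$-sets. The observation that a clique whose last healthy hyperedge is $e_t$ must contain a hyperedge from the previous step is also central in~\cite{LNPS}.

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
The lower bound is part of Theorem~\ref{th:main}. For the upper bound, consider a $K_{r+1}^r$-bootstrap process with running time $T$; we may assume that $T\geq2$. For $1\leq t\leq T$, choose a hyperedge $e_t$ which becomes infected at time $t$. Let $\mathcal X$ be the set of all other initially healthy hyperedges. Let $\mathcal K$ be the family of $(r+1)$-sets containing an initially healthy hyperedge.

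For an $r$-set $e$, let $\delta e$ be the indicator vector, over $\mathbb F_2$, of the $(r+1)$-sets containing $e$. Let $d$ be the rank of $\{\delta e:e\in\mathcal X\}$, and let $U$ be the span of the vectors $\delta e$ over all initially healthy $e$. Suppose that the vectors of some initially healthy hyperedges sum to zero. Then none of these hyperedges is ever infected: otherwise, the $(r+1)$-set which infects an earliest one would contain no other. It follows that $\dim U=T+d$.

For every $u\in U$ and every $(r+2)$-set $L$, the coordinates of $u$ at the $(r+1)$-subsets of $L$ sum to zero, since this holds for each $\delta e$. So, for any vertex $x$, the vector $u$ is determined by its coordinates at the members of $\mathcal K$ which contain $x$. Applying this to one vertex, and then summing over all vertices, we get
\begin{equation}\label{eq:rank}
T+d\leq\binom{n-1}{r}\qquad\text{and}\qquad n(T+d)\leq(r+1)|\mathcal K|.
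\end{equation}

We now bound $|\mathcal K|$. A set containing a member of $\mathcal X$ lies in the support of one of $d$ basis vectors $\delta e$, so there are at most $d(n-r)$ such sets. For any other $K\in\mathcal K$, let $t$ be maximal with $e_t\subseteq K$. There are at most $n-r$ such sets with $t=1$. If $t\geq2$, then $K$ contains $e_{t-1}$, as otherwise $e_t$ would be infected by time $t-1$. In this case $K=e_{t-1}\cup e_t$. Hence
\[|\mathcal K|\leq(d+1)(n-r)+T-1.\]
Also, $d\geq1$, because the $n-r\geq2$ sets containing $e_T$ cannot all equal $e_{T-1}\cup e_T$.

Substituting into~\eqref{eq:rank} and rearranging gives
\[(n-r-1)(T-1)\leq\bigl((r+1)(n-r)-n\bigr)(d+1)=r(n-r-1)(d+1).\]
So $T\leq r(d+1)+1\leq(2r+1)d$, and therefore $\binom{n-1}{r}\geq T+d\geq\frac{2r+2}{2r+1}\,T$.
\end{proof}

\section{Large Cliques of Bounded Uniformity}\label{sec:large}

To prove Theorem~\ref{th:iff}, we need one more construction, for the case in which $r$ is bounded and $k$ is large. It sweeps back and forth through a grid, in the manner of~\cite{EJKL,HL,NR}, and uses the spare vertices of each clique as a label.

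\begin{proposition}\label{prop:grid}
For fixed $g\geq r\geq3$, there is $k>r$ such that $M_k^r(n)\geq(1-o(1))\binom gr(n/g)^r$ as $n\to\infty$.
\end{proposition}

\begin{proof}
For $L\geq2$, define an ordering $P_i$ of $[L]^i$ recursively. The ordering $P_1$ is $1,\dots,L$. The ordering $P_i$ follows $P_{i-1}$ with last coordinate $1$, then the reverse of $P_{i-1}$ with last coordinate $2$, and so on. Both ends of $P_i$ lie in $\{1,L\}^i$. By induction, two points are consecutive in $P_r$ if and only if the following holds.
\begin{itemize}
\item[$(*)$] They differ in just one coordinate $i$, where they take values $x$ and $x+1$. If $i>1$, then their first $i-1$ coordinates form the last point of $P_{i-1}$ when $x$ is odd, and the first point when $x$ is even.
\end{itemize}

Let $V_1,\dots,V_g$ be disjoint copies of $[L]$. For each choice of $r$ of these parts, list their $L^r$ transversals in the order $P_r$, preceded by a \emph{separator} consisting of $r$ new vertices. Concatenating these lists gives distinct $r$-sets $e_0,\dots,e_T$ with $T\geq\binom grL^r$. The set $U_t:=e_{t-1}\cup e_t$ contains no listed set other than $e_{t-1}$ and $e_t$.

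Divide each $V_i$ into \emph{cells}: $\{1\}$, $\{L\}$, and the residue classes modulo $4$ of the remaining elements. Make each vertex of a separator a cell of its own. Then $U_t$ meets each cell at most once, and $k:=6g+r\binom gr+1$ exceeds the number of cells. Let the \emph{pattern} $\Pi(t)$ be the set of cells meeting $U_t$. For each pattern $\Pi$ which occurs, add a set $W_\Pi$ of $k-|\Pi|$ new vertices, and put $K_t=U_t\cup W_{\Pi(t)}$. We have used $gL+O_{g,r}(1)$ vertices. So we can take $L=n/g-O_{g,r}(1)$ and add isolated vertices to reach $n$.

Let $G$ be the union of the complete graphs on $K_1,\dots,K_T$. We claim that every $k$-clique $Q$ of $G$ is one of these sets. Cells are independent in $G$, so $Q$ meets some $W_\Pi$, say with $\Pi=\Pi(t)$. All neighbours of a vertex of $W_\Pi$ lie in $W_\Pi$ or in the cells of $\Pi$. Thus $Q=W_\Pi\cup U$, where $U$ has one vertex in each cell of $\Pi$. If $U_t$ contains a separator, then these cells are singletons and $U=U_t$. Otherwise, $U$ has two vertices in one part. They are adjacent in $G$, so they have the form $x$ and $x+1$. The pattern determines the parity of $x$, as well as which coordinates equal $1$ or $L$. So $(*)$ holds for $U$ because it holds for $U_t$. Hence $U=U_{t'}$ and $Q=K_{t'}$ for some $t'$.

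Let $H$ consist of all $r$-subsets of $K_1,\dots,K_T$, and let $H_0=H\setminus\{e_1,\dots,e_T\}$. In a $k$-set, each pair lies in at least two $r$-subsets. So a $k$-set with at most one $r$-subset outside $H$ is a clique of $G$, and hence equals some $K_t$. It follows that the process stays within $H$ and that only the sets $K_t$ cause infections. By induction, $e_t$ is the only hyperedge which becomes infected at time $t$, for $1\leq t\leq T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:iff}]
Suppose that $k\to\infty$ and $n-k+r\to\infty$. By passing to subsequences, we may assume that $r\to\infty$ or that $r$ is constant. In the first case, apply Theorem~\ref{th:main}. In the second, $n-k\to\infty$. Fix $g\geq r$ and let $k_0$ be given by Proposition~\ref{prop:grid}. Once $k\geq k_0$, Lemma~\ref{lem:step} gives
\[M_k^r(n)\geq M_{k_0}^r(n-k+k_0)\geq\left(1-\frac{r^2}{g}-o(1)\right)\binom{n-k+r}{r}.\]
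Since $g$ is arbitrary, this and Proposition~\ref{prop:upper} give the required asymptotics.

Conversely, if $n-k+r$ is bounded along a subsequence, then so is $N(n,k,r)$. The ratio $M_k^r(n)/N(n,k,r)$ is then bounded away from $1$ on this subsequence, by the strict inequality in Proposition~\ref{prop:upper}. If $n-k+r\to\infty$ but $k\not\to\infty$, then there is a subsequence on which $k$ and $r$ are constant and $n\to\infty$. There, the ratio is bounded away from $1$ by Theorem~\ref{th:LNPS}.
\end{proof}

\section{Open Problems}\label{sec:open}

Let $\varepsilon(n,k,r)=1-M_k^r(n)/N(n,k,r)$. Theorem~\ref{th:main} shows that $\varepsilon(n,k,r)=O(1/r)$. This is sharp when $n>k=r+1$, by Theorem~\ref{th:sharp}. It is also sharp for every $k$ when $n=k+1$, by Proposition~\ref{prop:upper}, since then $N(n,k,r)=r+1$. Our arguments do not give the order of $\varepsilon(n,k,r)$ when $k\geq r+2$ and $n-k$ is large. The following seems to be a natural first case.

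\begin{question}
What is the order of magnitude of $\varepsilon(2r,r+2,r)$ as $r\to\infty$?
\end{question}

A positive answer to our second question would give a common strengthening of the bound $\varepsilon(n,k,r)=O(1/r)$ and the ``if'' direction of Theorem~\ref{th:iff}.

\begin{question}
Is $\varepsilon(n,k,r)=O\bigl(1/\min\{k,\,n-k+r\}\bigr)$ for all $3\leq r<k\leq n$?
\end{question}

\end{document}
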